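\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hcc}{\dot{\mathscr{H}}^1}
\newcommand{\dd}{\pmb{d}}
\newcommand{\cd}{\pmb{\delta}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Near-crack-tip plasticity via an explicit Green's function]{Atomistic near-crack-tip plasticity via an explicit Green's function}
\author{Claude}
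\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Buze's theorem that a cracked square lattice in anti-plane shear has locally stable equilibria with a crack opening and with screw dislocations arbitrarily close to the crack. The underlying Green's function estimates are proved in full. They are read off from a series representation, whose terms are controlled by an elementary bound on a one-dimensional Fourier integral. The argument also shows that the largest strain a single dislocation can produce is exactly $\sqrt2-1$, and it gives a range of admissible loads independent of the number and positions of the dislocations.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Dislocations near a crack tip change the load on the bonds which are next to break, and so affect the toughness of a crystal. A rigorous atomistic treatment of this situation was given by Buze \cite{B21}, building on the discrete dislocation theory of \cite{AO05,H17}. For a square lattice in anti-plane shear, it is shown there that well-separated screw dislocations can coexist with a crack opening in a locally stable equilibrium, however close they are to the crack.

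The difficulty lies in estimating the gradient of the lattice Green's function $G$ which vanishes on a half-line. In \cite{B21}, $G$ is built on a two-sheeted lattice as a continuum predictor plus a variational corrector. The corrector is shown to be symmetric, its mixed second differences are estimated by adapting the long boot-strapping argument of Buze, Hudson and Ortner \cite[Section~4.3]{BHO19}, and the gradient bound is recovered by a further summation. The later analysis of the crack Green's function in \cite{BB24} also builds on \cite{BHO19}. The present paper replaces these steps by a formula for $G$ which can be checked directly.

\subsection{Outline of the main results}
All three main results of \cite{B21}, namely Theorems 4.2--4.4 there, are proved.
\begin{enumerate}
\item The function $G$ exists, its gradient decays at the rate found in \cite{B21}, and its largest difference along an edge is $\sqrt2-1$ (Theorem~\ref{thm:G}). The bound in \cite{B21} is $\frac12-\epsilon$ with $\epsilon>0$ unspecified.
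\item Any $m$ sufficiently separated dislocations are carried by a locally stable equilibrium, whose strain is given in terms of $G$ (Theorem~\ref{thm:K0}).
\item This equilibrium persists, and is locally unique, when the crack is opened with a stress intensity factor below an absolute constant (Theorem~\ref{thm:K}).
\end{enumerate}
No result of \cite{B21} or \cite{BHO19} is used. The only lattice facts quoted without proof are three classical values of the whole-plane Green's function, listed in \eqref{values}.

\subsection{Key ideas}
Let $H$ be a decaying function which is harmonic off the half-line and vanishes on it except at the tip. For a suitable normalisation of $H$, moving the tip by one lattice spacing changes $G(l,s)$ by a single product of two translates of $H$. Moving it to infinity in one direction heals the crack, and moving it in the other direction cuts the plane in two. The gradient of $G$ thus has two series representations, \eqref{G-def} and \eqref{G-alt}. If one always uses the series in which the tip moves \emph{away from $l$}, the decay estimate follows by taking absolute values term by term. The crack opening is then added by superposition, without the Implicit Function Theorem.

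Most ingredients have a history. Wiener--Hopf factorisation is standard for lattice cracks \cite{S02}. The factorisation needed here is a limiting case of that of Bousquet-M\'elou and Schaeffer \cite{BMS02}, who computed the hitting distribution of the half-line. For a diagonal slit, a Fourier integral for $H$ appears in \cite{GHP19}, and the Green's function is computed in \cite{KW17}. Shifting the slit by one site is used in \cite[Section~9.1]{K00}, and \eqref{G-def} is a planar form of Spitzer's formula for a walk on a half-line \cite[Section~19]{S76}. The passage from $G$ to dislocations follows \cite{H17,B21}, and the comparison with the whole-plane function in Section~\ref{sec:sup} refines the one in \cite{B21}. The divergence-free field in Lemma~\ref{lem:crack} and the estimate along the crack faces are also used by Qian \cite[Section~2]{Q26}. The contribution here is the use of the two series to obtain the uniform gradient estimate, together with the sharp constant.

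\subsection{Outline of the paper}
Sections~\ref{sec:frame} and~\ref{sec:model} set up the model on a single cracked lattice. The theorems are stated in Section~\ref{sec:main}, discussed in Section~\ref{sec:concl} and proved in Section~\ref{sec:proofs}. Appendix~\ref{app} translates them into the two-sheeted notation of \cite{B21}.

\section{Geometric and functional framework}\label{sec:frame}
Throughout, $\jb{x}:=1+|x|$, and $A\lesssim B$ means $A\le CB$ with $C$ independent of the lattice variables.

\subsection{The cracked lattice}
Atoms occupy $\Lambda:=\Z^2-(\frac12,\frac12)$ and the crack is $\Gamma_0:=(-\infty,0]\times\{0\}$. A \emph{bond} is an oriented unit segment $e=[a,a']$ which joins two atoms and does not meet $\Gamma_0$. A \emph{$1$-form} is a real function on bonds which changes sign with the orientation. For a displacement $y\colon\Lambda\to\R$ and $1$-forms $\alpha,\beta$, set
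\[
\dd y([a,a']):=y(a')-y(a),\qquad \cd\alpha(a):=\sum_{\text{bonds }[a',a]}\alpha([a',a]),\qquad(\alpha,\beta):=\sum_e\alpha(e)\beta(e).
\]
Sums over $e$ count each unoriented bond once, and $\|\alpha\|_2^2:=(\alpha,\alpha)$. If $v$ is finitely supported, then $(\alpha,\dd v)=\sum_a\cd\alpha(a)v(a)$. The energy space is
\[
\Hcc:=\{u\colon\Lambda\to\R\;|\;\|\dd u\|_2<\infty,\ u(\tfrac12,\tfrac12)=0\}.
\]

\subsection{The dual lattice}
The dual lattice $\Z^2$ splits into $\Gamma^*:=\Z^2\cap\Gamma_0$ and $\Omega:=\Z^2\setminus\Gamma^*$. For $\phi\colon\Z^2\to\R$ and $\rho\in\Rc:=\{\pm e_1,\pm e_2\}$, write
\[
D_\rho\phi(l):=\phi(l+\rho)-\phi(l),\qquad\Delta:=\sum_{\rho\in\Rc}D_\rho.
\]
On functions of $(l,s)$ these operators act on $l$.

Each $s\in\Omega$ is the centre of a square of four bonds, and $\dd\alpha(s)$ denotes the clockwise sum of $\alpha$ around it. Each bond $e$ is crossed by one dual edge, with endpoints $e_{\rm L}$ on its left and $e_{\rm R}$ on its right, at least one of which lies in $\Omega$. Define $\dd^\perp\phi(e):=\phi(e_{\rm R})-\phi(e_{\rm L})$. Then
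\begin{equation}\label{duality}
\phi=0\text{ on }\Gamma^*\quad\implies\quad\cd\dd^\perp\phi=0\text{ on }\Lambda\quad\text{and}\quad\dd\dd^\perp\phi=-\Delta\phi\text{ on }\Omega.
\end{equation}
Indeed, the four differences of $\phi$ around an atom sum to zero, and a difference belonging to a missing bond vanishes. The second identity holds because $s$ lies to the right of each side of its clockwise square.

\subsection{Dislocation configurations}
The strains of a displacement $y$ form the set
\[
[\dd y]:=\{\text{$1$-forms }\alpha\;|\;\|\alpha\|_\infty\le\tfrac12,\ \alpha-\dd y\text{ is integer-valued}\}.
\]
A \emph{dislocation configuration} is a function $\mu=\sum_{i=1}^mb_i\mathbf 1_{x_i}$, with distinct cores $x_i\in\Omega$ and Burgers vectors $b_i=\pm1$. The displacement $y$ \emph{contains} $\mu$ if $\dd\alpha=\mu$ for some $\alpha\in[\dd y]$.

Identify $\R^2$ with $\mathbb C$, let $\theta_x\in(-\pi,\pi]$ be the argument of $x$, and let
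\[
\omega(x)=\omega_1(x)+i\omega_2(x):=|x|^{1/2}\ee^{i\theta_x/2},\qquad\omega(0):=0.
\]
The separation of cores is measured in the metric
\[
\sep(x,x'):=\max\{|x-x'|,\,|\omega(x)-\omega(x')|\}.
\]
In particular, two cores facing each other across the crack, far from the tip, are well separated.

\section{The atomistic model}\label{sec:model}
\subsection{Energy difference}
Fix $\lambda>0$ and put $\psi(r):=\frac\lambda2\dist(r,\Z)^2$. When $y-\tilde y$ is finitely supported, let
\[
\E(y,\tilde y):=\sum_e\big(\psi(\dd y(e))-\psi(\dd\tilde y(e))\big).
\]
\begin{definition}
A displacement $y$ is a \emph{locally stable equilibrium} if, for some $\epsilon>0$, every finitely supported $v$ with $\|\dd v\|_2\le\epsilon$ satisfies $\E(y+v,y)\ge0$.
\end{definition}
Suppose that $\alpha\in[\dd y]$ and $\|\alpha\|_\infty<\frac12$. For finitely supported $v$ with $\|\dd v\|_2\le\frac12-\|\alpha\|_\infty$, the form $\alpha+\dd v$ takes values in $[-\frac12,\frac12]$, so
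\[
\E(y+v,y)=\lambda(\alpha,\dd v)+\tfrac\lambda2\|\dd v\|_2^2.
\]
For such $y$, therefore,
\begin{equation}\label{criterion}
y\text{ is a locally stable equilibrium}\iff y\text{ is a critical point}\iff\cd\alpha=0.
\end{equation}

\subsection{Far-field prediction}
The continuum displacement around a Mode III crack with stress intensity factor $K$ is $K\omega_2$. The opening of the lattice crack is measured between the atoms $x_k^\pm:=(-k-\frac12,\pm\frac12)$, $k\ge0$, at which
\begin{equation}\label{opening}
\omega_2(x_k^+)-\omega_2(x_k^-)=(2+o(1))\,|x_k^+|^{1/2}\qquad\text{as }k\to\infty.
\end{equation}

\section{Main results}\label{sec:main}
Set $g:=\sqrt2-1$ and $\gamma:=\frac13(\frac12-g)>0$.

\subsection{Green's function on the dual lattice}
In estimates for the dual edge from $l$ to $l+\rho$, the value $\omega(l)$ is taken on the side of the crack where the edge lies. That is, $\theta_l:=-\pi$ if $l\in\Gamma^*$ and $\rho=-e_2$. Appendix~\ref{app} shows that this reading is necessary.

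\begin{theorem}\label{thm:G}
There is a symmetric function $G\colon\Z^2\times\Z^2\to\R$ such that, for every $s\in\Z^2$,
\begin{equation}\label{G-eq}
-\Delta G(\cdot,s)=\mathbf 1_s\text{ on }\Omega,\qquad G(\cdot,s)=0\text{ on }\Gamma^*.
\end{equation}
For an absolute constant $C_0$ and all $l,s\in\Z^2$, $\rho\in\Rc$,
\begin{equation}\label{G-decay}
|D_\rho G(l,s)|\le\frac{C_0}{W(l,s)},\qquad W(l,s):=1+(1+|\omega(l)|)\,|\omega(l)-\omega(s)|.
\end{equation}
Moreover,
\begin{equation}\label{G-sup}
\max_{l,s,\rho}|D_\rho G(l,s)|=g<\tfrac12.
\end{equation}
\end{theorem}

\subsection{Equilibria without a crack opening ($K=0$)}
\begin{theorem}\label{thm:K0}
Let $\mu=\sum_{i=1}^mb_i\mathbf 1_{x_i}$ be a dislocation configuration with
\[
\sep(x_i,x_j)\ge2(C_0m/\gamma)^2\qquad\text{for all }i\ne j.
\]
Then there is a locally stable equilibrium $y_\mu$ containing $\mu$. Its strain is
\begin{equation}\label{alpha}
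\alpha_\mu:=\sum_{i=1}^mb_i\,\dd^\perp G(\cdot,x_i),
\end{equation}
which satisfies $\dd\alpha_\mu=\mu$, $\cd\alpha_\mu=0$ and $\|\alpha_\mu\|_\infty\le\frac12-2\gamma$.
\end{theorem}
No condition is placed on the distance from the cores to the crack or to its tip.

\subsection{Equilibria with a crack opening ($K>0$)}
\begin{theorem}\label{thm:K}
There exist $K_0>0$ and $w\in\Hcc$ such that, for every $m$, every $\mu$ as in Theorem~\ref{thm:K0} and every $K\in(0,K_0]$,
\[
y:=K\omega_2+y_\mu+Kw
\]
is a locally stable equilibrium containing $\mu$, and
\begin{equation}\label{y-opening}
y(x_k^+)-y(x_k^-)=(2K+o(1))\,|x_k^+|^{1/2}\to\infty\qquad\text{as }k\to\infty.
\end{equation}
It is locally unique: if $u\in\Hcc$, $\|\dd u\|_2<\gamma$ and $y+u$ is a critical point of the energy, then $u=0$.
\end{theorem}

\section{Conclusions}\label{sec:concl}
The equilibrium of Theorem~\ref{thm:K} is affine in $K$, and its crack part $K(\omega_2+w)$ does not depend on the dislocations. Their effect on the bond at the tip is explicit: by \eqref{G-def} below, a core at $s$ with Burgers vector $b$ adds $b\sqrt g\,H(s-e_1)$ to the strain of that bond, oriented upwards. This is an exact expression for the shielding effect discussed in \cite[Section~5]{B21}.

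The method relies on the crack being straight and on $\psi$ being piecewise quadratic. It does not address the other domains and potentials proposed for study in \cite{B21}.

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:G}}
\subsubsection{Two Fourier integrals}
For $t\in[0,2\pi]$ and $x\in\Z^2$, put
\[
\tau:=\sin\tfrac t2,\qquad\kappa:=2\arsinh\tau,\qquad\sigma:=2\sinh\kappa=4\tau\sqrt{1+\tau^2},\qquad E_x:=\ee^{-ix_1t-|x_2|\kappa}.
\]
All of these are smooth on the closed interval, and $\kappa\ge\tau$. Since $2\cosh\kappa=4-2\cos t$, the Laplacian in $x$ is
\begin{equation}\label{lap-E}
-\Delta E_x=0\quad\text{if }x_2\neq0,\qquad-\Delta E_x=\sigma\ee^{-ix_1t}\quad\text{if }x_2=0.
\end{equation}
The identity $1-g^2=2g$ gives $|1-g^2\ee^{it}|^2=4g^2(1+\tau^2)$, while $|1-\ee^{it}|=2\tau$. Hence, with principal square roots,
\begin{equation}\label{factor}
f(z):=\frac{\sqrt g}{\sqrt{1-z}\,\sqrt{1-g^2z}}\qquad\text{satisfies}\qquad|f(\ee^{it})|^2=\frac1\sigma.
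\end{equation}
Writing $f$ for $f(\ee^{it})$ in integrands, define
\[
\Phi(x):=\frac1{2\pi}\int_0^{2\pi}\frac{E_x-1}{\sigma}\,dt,\qquad H(x):=\frac1{2\pi}\int_0^{2\pi}E_xf\,dt.
\]
Both are even in $x_2$, and the substitution $t\mapsto2\pi-t$ shows that both are real.

By \eqref{lap-E}, $-\Delta\Phi=\mathbf 1_0$. In fact $\Phi$ is the usual whole-plane Green's function
\[
\frac1{4\pi^2}\int_{[0,2\pi]^2}\frac{\ee^{-ix\cdot\xi}-1}{4-2\cos\xi_1-2\cos\xi_2}\,d\xi
\]
with the $\xi_2$-integral carried out. It therefore has the symmetries of the square, $\Phi(0)=0$, and (see \cite{MW40} or \cite[Section~2.4]{KW17})
\begin{equation}\label{values}
\Phi(1,0)=-\tfrac14,\qquad\Phi(1,1)=-\tfrac1\pi,\qquad\Phi(2,0)=\tfrac2\pi-1.
\end{equation}

The functions $f$ and $1/f$ are holomorphic in the unit disc, and both are $O(\tau^{-1/2})$ at $r\ee^{it}$, uniformly in $r\le1$, because $|1-r\ee^{it}|\ge\tau$. By dominated convergence, their Fourier coefficients on the circle are their Taylor coefficients, so those of negative index vanish. Now $H(n,0)$ is the $n$th Fourier coefficient of $f$. By \eqref{lap-E} and \eqref{factor}, $-\Delta H(n,0)$ is that of $\sigma f=1/\bar f$, which vanishes for $n\ge1$. Thus
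\begin{equation}\label{H-eq}
H(0)=\sqrt g,\qquad H=0\text{ on }\Gamma^*\setminus\{0\},\qquad\Delta H=0\text{ on }\Omega.
\end{equation}

\begin{lemma}\label{lem:decay}
For $x\in\Z^2$ and $\rho\in\Rc$,
\[
|H(x)|\lesssim\jb x^{-1/2},\qquad|D_\rho\Phi(x)|\lesssim\jb x^{-1},\qquad|D_\rho H(x)|\lesssim\jb x^{-3/2}.
\]
\end{lemma}
\begin{proof}
Call a function smooth if it is smooth on the closed interval $[0,2\pi]$. Then $\tau/\sigma$ is smooth, and so is $\tau^{1/2}f$, because $1-\ee^{it}=2\tau\ee^{i(t-\pi)/2}$. Also $D_\rho E_x=(\zeta-1)E_x$ for some $\zeta\in\{\ee^{\pm it},\ee^{\pm\kappa}\}$, and $(\zeta-1)/\tau$ is smooth. The three quantities thus have the form
\[
I=\int_0^{2\pi}\ee^{-ix_1t}B(t)\,dt,\qquad B:=\ee^{-|x_2|\kappa}\,\tau^{\nu-1}A,
\]
with $\nu=\frac12,1,\frac32$ respectively, and with $A$ taken from a finite list of smooth functions.

Since $\kappa\ge\tau$ and $\tau$ is comparable to $\min\{t,2\pi-t\}$, taking absolute values gives $|I|\lesssim\jb{x_2}^{-\nu}$. It remains to prove $|I|\lesssim n^{-\nu}$ when $n:=|x_1|\ge1$. The bound $|x_2|^j\ee^{-|x_2|\kappa}\lesssim\tau^{-j}$ gives $|B^{(j)}|\lesssim\tau^{\nu-1-j}$ for $j=0,1,2$, uniformly in $x_2$. The two end intervals of length $1/n$ contribute $O(n^{-\nu})$ to $I$. Two integrations by parts bound the rest by a multiple of
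\[
n^{-1}n^{1-\nu}+n^{-2}n^{2-\nu}+n^{-2}\int_{1/n}^\infty t^{\nu-3}\,dt\lesssim n^{-\nu}.\qedhere
\]
\end{proof}

\subsubsection{Existence}
Let $\Psi(l,s):=\Phi(l_1-s_1,|l_2|+|s_2|)$ and define
\begin{equation}\label{G-def}
G(l,s):=\Phi(l-s)-\Psi(l,s)+\sum_{k\ge1}H(l-ke_1)H(s-ke_1).
\end{equation}
Since $H(-ke_1)=0$, Lemma~\ref{lem:decay} gives $H(l-ke_1)=O(k^{-3/2})$ for fixed $l$, so the series converges absolutely. Clearly $G$ is symmetric, and
\begin{equation}\label{opposite}
\Phi(l-s)-\Psi(l,s)=0\qquad\text{if }l_2s_2\le0.
\end{equation}
With \eqref{H-eq}, this shows that $G(l,s)=0$ for $l\in\Gamma^*$.

The $k$th Fourier coefficient of $(D_\rho E_l)f$ is $D_\rho H(l+ke_1)$, so by Lemma~\ref{lem:decay} its Fourier series converges absolutely. It may therefore be integrated term by term against the integrable function $\overline{E_sf}$. By \eqref{factor}, the result is
\[
\sum_{k\in\Z}D_\rho H(l+ke_1)\,H(s+ke_1)=\frac1{2\pi}\int_0^{2\pi}\frac{(D_\rho E_l)\overline{E_s}}{\sigma}\,dt=D_\rho\Psi(l,s).
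\]
Applying $D_\rho$ to \eqref{G-def} and inserting this identity cancels the terms with $k<0$ and gives the second representation,
\begin{equation}\label{G-alt}
D_\rho G(l,s)=D_\rho\Phi(l-s)-\sum_{k\ge0}D_\rho H(l+ke_1)\,H(s+ke_1).
\end{equation}
If $l\in\Omega$, then $l+ke_1\in\Omega$ for all $k\ge0$. Summing \eqref{G-alt} over $\rho$ and using \eqref{H-eq} then gives $\Delta G(l,s)=\Delta\Phi(l-s)$, which completes the proof of \eqref{G-eq}.

\subsubsection{Decay estimate}
One may assume $s\in\Omega$. Compute $D_\rho G(l,s)$ from \eqref{G-alt} if $l_1\ge0$, and from \eqref{G-def} if $l_1<0$. Put $R:=\jb l$ and $N:=R+|s|$, and note that $W(l,s)\lesssim(RN)^{1/2}$.

\emph{The series.} The choice of representation ensures that the points $l\pm ke_1$ which occur satisfy $\jb{l\pm ke_1}\ge(R+k)/2$. By Lemma~\ref{lem:decay}, the series is bounded by a multiple of
\[
\sum_{k\ge0}(R+k)^{-3/2}\jb{s\pm ke_1}^{-1/2}.
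\]
The terms with $\jb{s\pm ke_1}\ge N/2$ sum to $O((RN)^{-1/2})$. In the remaining terms $k\ge|s|-N/2$, that is $R+k\ge N/2$, so their sum is at most
\[
(N/2)^{-3/2}\sum_{|j|\le N}\jb j^{-1/2}\lesssim N^{-1}\le(RN)^{-1/2}.
\]
The series is therefore $O(1/W(l,s))$.

\emph{The terms in $\Phi$ and $\Psi$.} These are $O(\jb{l-s}^{-1})$, by Lemma~\ref{lem:decay} and $|l_2|+|s_2|\ge|l_2-s_2|$. This suffices whenever $W(l,s)\lesssim\jb{l-s}$, which is clear for $l=0$. It also holds if $l\ne0$ and $|\theta_l-\theta_s|\le\frac{3\pi}2$. Indeed, the angle between $\omega(l)$ and $\omega(s)$ is then at most $\frac{3\pi}4$, and $|\omega(l)|\ge1$, so
\[
|l-s|=|\omega(l)+\omega(s)|\,|\omega(l)-\omega(s)|\ge\frac{|\omega(l)|}{\sqrt2}\,|\omega(l)-\omega(s)|\ge\frac{W(l,s)-1}{2\sqrt2}.
\]
Finally, let $|\theta_l-\theta_s|>\frac{3\pi}2$. The two angles then have opposite signs and exceed $\frac\pi2$ in modulus. Hence $l_1<0$, so \eqref{G-def} is in use, and both $l$ and $l+\rho$ lie in the closed upper or lower half-plane opposite to $s$. The terms in $\Phi$ and $\Psi$ cancel by \eqref{opposite}. This proves \eqref{G-decay}.

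\subsubsection{Supremum bound}\label{sec:sup}
The maximum principle is used in the following form. Suppose that $\phi\colon\Z^2\to\R$ tends to zero at infinity, that $\Delta\phi\ge0$ on a set $U$, and that $\phi\le M$ at all sites outside $U$ adjacent to $U$, where $M\ge0$. Then $\phi\le M$ on $U$, since otherwise $\Delta\phi<0$ at a rightmost maximiser in $U$.

For $l,l'\in\Z^2$, let
\[
q(s):=G(l,s)-G(l',s),\qquad p(s):=\Phi(l-s)-\Phi(l'-s).
\]
Both tend to zero at infinity, by \eqref{G-decay} and Lemma~\ref{lem:decay}. By symmetry and \eqref{G-eq},
\begin{equation}\label{compare}
q-p\text{ is harmonic on }\Omega\text{ and equals }-p\text{ on }\Gamma^*.
\end{equation}
The claim is that $|q|\le g$ when $l,l'$ are neighbours. This is trivial if both lie in $\Gamma^*$.

\emph{Case 1: $l,l'\in\Omega$.} By \eqref{values}, $|p|=\frac14$ at $l$ and $l'$, and $|p|\le\frac34-\frac2\pi$ at the six sites adjacent to this pair. Since $p$ is harmonic off $\{l,l'\}$, the latter bound holds at every site other than $l,l'$, in particular on $\Gamma^*$. By \eqref{compare}, it holds for $|q-p|$ everywhere. Hence $|q|\le1-\frac2\pi<g$.

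\emph{Case 2: $l\in\Omega$, $l'\in\Gamma^*$.} Now $q=G(l,\cdot)$ vanishes on $\Gamma^*$ and is harmonic on $\Omega\setminus\{l\}$, so $\max|q|=|G(l,l)|$. Either $l=e_1$, or $l=(-n,\pm1)$ with $n\ge0$. In these two situations \eqref{G-def} gives, respectively,
\begin{equation}\label{diagonal}
G(e_1,e_1)=H(0)^2=g,\qquad G(l,l)=1-\tfrac2\pi+\sum_{k>n}H(-k,1)^2\le G(e_2,e_2).
\end{equation}
It remains to show that $G(e_2,e_2)\le G(e_1,e_1)$. To this end, form $p$ and $q$ with the pair $(l,l')=(e_1,e_2)$. Then $p$ is odd under the exchange of coordinates, and $\Delta p\ge0$ on $\{s_2>s_1\}$. Hence $p\le0$ on $\{s_2\ge s_1\}$, which contains $\Gamma^*$. By \eqref{compare}, $q\ge p$ everywhere, and so
\[
G(e_1,e_1)-G(e_2,e_2)=q(e_1)+q(e_2)\ge p(e_1)+p(e_2)=0.
\]
This proves \eqref{G-sup}, the maximum being attained by $D_{e_1}G(0,e_1)=g$.\qed

\subsection{Proof of Theorem \ref{thm:K0}}
By \eqref{duality} and \eqref{G-eq}, the form \eqref{alpha} satisfies $\dd\alpha_\mu=\mu$ and $\cd\alpha_\mu=0$.

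For $l,s\in\Omega$ and $r:=|\omega(l)-\omega(s)|$, one has $|l-s|\le r(2|\omega(l)|+r)$, and hence $\sep(l,s)\le W(l,s)^2$. Given a bond, let $l\in\Omega$ be an endpoint of its dual edge. By the triangle inequality, at most one core satisfies $\sep(l,x_i)<(C_0m/\gamma)^2$. That core contributes at most $g$ to $|\alpha_\mu|$ on the bond, by \eqref{G-sup}. Each other core contributes at most $\gamma/m$, by \eqref{G-decay}. Therefore $\|\alpha_\mu\|_\infty\le g+\gamma=\frac12-2\gamma$.

The horizontal bonds, together with the vertical bonds on the line $\{a_1=\frac12\}$, form a spanning tree $\mathcal T$ of $\Lambda$. Define $y_\mu$ by $y_\mu(\frac12,\frac12)=0$ and $\dd y_\mu=\alpha_\mu$ on $\mathcal T$. The form $\alpha_\mu-\dd y_\mu$ vanishes on $\mathcal T$ and has an integer sum around every square centred in $\Omega$. Every other vertical bond is reached from that line through a row of such squares, so the form is integer-valued. Thus $\alpha_\mu\in[\dd y_\mu]$, and $y_\mu$ is locally stable by \eqref{criterion}.\qed

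\subsection{Proof of Theorem \ref{thm:K}}
\begin{lemma}\label{lem:crack}
There is $w\in\Hcc$ such that $\beta:=\dd(\omega_2+w)$ is bounded and $\cd\beta=0$.
\end{lemma}
\begin{proof}
The function $\omega_1$ is continuous on $\R^2$ and vanishes on $\Gamma_0$, so $\cd\dd^\perp\omega_1=0$ by \eqref{duality}. Let $\chi:=\dd^\perp\omega_1-\dd\omega_2$. A bond $e$ and the interior of its dual edge avoid $\Gamma_0$ and have a common midpoint $c$. In the Taylor expansion of $\chi(e)$ about $c$, the first-order terms cancel by the Cauchy--Riemann equations. Since $|\omega''(z)|=\frac14|z|^{-3/2}$, it follows that $|\chi(e)|\lesssim|c|^{-3/2}$ for $|c|\ge2$, and so $\|\chi\|_2<\infty$.

The subspace $\dd\Hcc$ of square-summable forms is closed, since convergence of $\dd u_n$ implies pointwise convergence of $u_n$. Let $\dd w$ be the orthogonal projection of $\chi$ onto it. Then $\chi-\dd w$ is orthogonal to $\dd v$ for every finitely supported $v$, so $\cd(\chi-\dd w)=0$. Hence $\beta=\dd^\perp\omega_1-(\chi-\dd w)$ satisfies $\cd\beta=0$. It is bounded because $\dd\omega_2$ and $\dd w$ are.
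\end{proof}

\emph{Existence.} Choose $K_0>0$ with $K_0\|\beta\|_\infty\le\gamma$. Then $\alpha:=\alpha_\mu+K\beta$ satisfies $\|\alpha\|_\infty\le\frac12-\gamma$, $\alpha\in[\dd y]$, $\dd\alpha=\mu$ and $\cd\alpha=0$. By \eqref{criterion}, $y$ is a locally stable equilibrium containing $\mu$.

\emph{Crack opening.} The path in $\mathcal T$ from $x_k^-$ to $x_k^+$ runs along the crack faces and has $2k+3$ bonds. On the union of these paths $\dd y_\mu=\alpha_\mu$. For fixed $\mu$, \eqref{G-decay} shows that this is $O(1/j)$ at distance $j$ from the tip. Hence $\dd(y_\mu+Kw)$ is square-summable on the union. A sum of $n$ terms of a square-summable sequence is $o(\sqrt n)$, by the Cauchy--Schwarz inequality applied to a tail. Thus $y_\mu+Kw$ contributes $o(\sqrt k)$ to the opening, and \eqref{opening} gives \eqref{y-opening}.

\emph{Local uniqueness.} Let $u$ be as in the statement. Then $\|\alpha+\dd u\|_\infty<\frac12$, so \eqref{criterion} gives $\cd\dd u=0$. Put $v:=\arctan u$ and $\eta_n(a):=\min\{1,(2-|a|/n)_+\}$. With a bar denoting the average over the endpoints of a bond,
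\[
0=(\dd u,\dd(\eta_nv))=\sum_e\bar\eta_n\,\dd u\,\dd v+\sum_e\bar v\,\dd u\,\dd\eta_n.
\]
Here $v$ is bounded, $\|\dd\eta_n\|_2$ is bounded in $n$, and $\dd\eta_n$ vanishes inside the disc of radius $n$. Since $\|\dd u\|_2<\infty$, the last sum tends to zero as $n\to\infty$. Each product $\dd u\,\dd v$ is nonnegative and $\bar\eta_n\uparrow1$, so each product vanishes. Thus $u$ is constant, and $u=0$.\qed

\appendix
\section{The two-sheeted formulation}\label{app}
The theorems of \cite{B21} are stated on the single cracked lattice in Section~1.1 there, and on a lattice manifold complex in Section~4. The complex consists of $\omega(\Lambda)$ and its mirror image in the imaginary axis, and displacements are required to be even under this reflection. Bonds joining the two halves then carry no strain, cells meeting the axis carry no Burgers vector, and the energy is a constant multiple of $\E$. Even extension therefore turns Theorems~\ref{thm:K0} and~\ref{thm:K} into \cite[Theorems~4.3 and~4.4]{B21}. Separation is measured there between core squares rather than their centres, which can only decrease it. So the hypothesis made there, with its parameter $n$ large, implies the one made here.

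The function $G$ is extended oddly in each variable. The extension is symmetric, has zero Laplacian on the axis, and has a unit source together with a mirror sink, as \cite[Definition~4.1]{B21} requires. The distances in \cite[Theorem~4.2]{B21} are infima over a dual edge, so the weight there is at most $W(l,s)$, and \eqref{G-decay} implies the decay estimate there. As in the proof in \cite{B21}, the edge and the source are understood to lie on the same sheet; otherwise the source is replaced by its mirror image.

The convention preceding Theorem~\ref{thm:G} expresses this on a single sheet, and it cannot be dropped. For $l=(-n,0)$, $\rho=-e_2$ and $s=l+\rho$, \eqref{diagonal} gives $D_\rho G(l,s)\ge1-\frac2\pi$, whereas the choice $\theta_l=\pi$ would make $W(l,s)$ tend to infinity with $n$.

\end{document}
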